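\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand\la{\lambda}
\newcommand\ind{\mathrm{ind}}

\title{The largest multiplicity in a permutation representation of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a bounded power, the largest multiplicity in every transitive permutation representation of the symmetric group. We do the same for the smallest value this multiplicity can take when an arbitrary character of the point stabiliser is induced. As a consequence, the structure theorem for multiplicity-free subgroups extends to every bound on the multiplicities.
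\end{abstract}

\section{Introduction}

Our aim is to find, for every subgroup $H$ of $S_n$, how large the multiplicities are in the representation of $S_n$ on the cosets of $H$. The answer is a product formula that involves only the order of $H$ and the orbits of its 3-cycles. We first describe the problem and state the results, and then collect the representation theory that we need.

\subsection{Set-partitions}

For a character $\rho$ of $H$, let $m(H,\rho)$ be the largest multiplicity of an irreducible character in $\ind_H^{S_n}(\rho)$. Put
\[
m(H)=m(H,1_H),\qquad m_*(H)=\min_{\rho\ \mathrm{irreducible}} m(H,\rho).
\]
The orbital matrices of $S_n$ on the cosets of $H$ span a direct sum of full matrix algebras, and the largest summand consists of $m(H)\times m(H)$ matrices. So they commute exactly when $m(H)=1$.

When $H=S_a\wr S_b$ the cosets are the uniform set-partitions. This example led Godsil and Meagher~\cite{GM} to list all the subgroups with $m(H)=1$, building on work of Saxl~\cite{Saxl}. Wildon~\cite{Wildon} found the list independently for $n\ge66$. Godsil and Meagher proposed the non-commutative case and the induction of other characters as the next problems, and Turek~\cite{Turek} has since listed the subgroups with $m_*(H)=1$ for $n\ge 66$. These classifications all concern the value 1. We treat all values of $m(H)$ and $m_*(H)$.

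The 3-cycles in $H$ generate a direct product of alternating groups on disjoint sets. We call these sets the \textsl{cells} of $H$, and denote their sizes by $\mu_1\ge\dots\ge\mu_r\ge3$, where $r$ may be zero. Let $\Delta$ be the set of points in no cell, and put
\[
d=|\Delta|,\qquad k=\lfloor d/2\rfloor,\qquad
q=\max\Bigl\{1,\ \frac{2^k\,k!\,\mu_1!\cdots\mu_r!}{|H|}\Bigr\}.
\]
We write $B_w$ for $S_2\wr S_w$ acting on $w$ pairs of points. Its derived group $B_w'$ has index four when $w\ge2$.

\subsection{Results}

In outline, Saxl's theorem is as follows.

\begin{theorem}[Saxl~\cite{Saxl}]\label{thm:saxl}
If $n>18$ and $m(H)=1$, then either $H$ contains $A_a\times A_b$ with $n-a-b\le9$, or $H$ has index at most four in $B_{\lfloor n/2\rfloor}$.
\end{theorem}

Our main result has no hypothesis on $n$ or $H$. Define
\[
M(H)=q\ \prod_{i=3}^r\binom{\mu_i+i}{i}\ \prod_{i=1}^r\Bigl(1+\frac{\sqrt k}{\mu_i}\Bigr)^{\mu_i}.
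\]

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and all $H\le S_n$,
\[
(2M(H))^{1/C}\le 2m(H)\le (2M(H))^{C}.
\]
\end{theorem}

Thus a family of subgroups has bounded, polynomial or subexponential multiplicities if and only if $M(H)$ is bounded, polynomial or subexponential. From this we derive a version of Theorem~\ref{thm:saxl} for every value of $m(H)$.

\begin{theorem}\label{thm:structure}
There is an absolute constant $C$ such that, if $H\le S_n$ and $m=m(H)$, then up to conjugacy one of the following holds:
\begin{enumerate}[(a)]
\item $H$ contains $A_a\times A_b$, where $a,b\ge0$ and $n-a-b\le 6m+C\sqrt m$;
\item $B_w'\le H\le B_w$, where $n-2w\le1$;
\item $B_w'\le H\le B_w\times S_{n-2w}$, where $n-2w\in\{2,3\}$ and $n<(m+1)(m+2)$.
\end{enumerate}
The coefficient $6$ in (a) and the bound on $n$ in (c) are best possible.
\end{theorem}

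For transitive groups, the hypothesis $m(H)=1$ can be weakened to $m(H)\le n/18$ without admitting any group outside Saxl's list.

\begin{corollary}\label{cor:transitive}
Let $n$ be sufficiently large and let $H\le S_n$ be transitive. Then $m(H)\le n/18$ if and only if, up to conjugacy,
\[
A_n\le H,\quad\text{or}\quad A_{n/2}\times A_{n/2}<H\le S_{n/2}\wr S_2,\quad\text{or}\quad B_{n/2}'\le H\le B_{n/2}.
\]
In these cases $m(H)\le2$. The bound is sharp, since $m(S_{n/3}\wr S_3)=\lfloor n/18\rfloor+1$.
\end{corollary}

The formula for $m_*(H)$ also involves some signs. Choose a copy $W$ of $B_w$ acting inside $\Delta$ such that $W'\le H$, with $w$ as large as possible. We make one convention: if $r=0$, $w\ge8$ and $n=2w+2$, then the two points fixed by $W$ are counted as a cell. Let
\[
S_\mu=S_{\mu_1}\times\dots\times S_{\mu_r},\qquad Y=W\times S_\mu .
\]
A linear character $\theta$ of $Y$ is determined by its value $\beta$ on the transposition of a pair of $W$, its value $\tau$ on a double transposition exchanging two pairs, and its values $\epsilon_i$ on the transpositions in $S_{\mu_i}$. (A sign that is undefined is taken to be $+$.) Let $I$ be the least $i$ such that three of $\epsilon_1,\dots,\epsilon_i$ are equal, or 5 if there is none. Thus $3\le I\le5$. Let $J=2$ if $\tau=+$ and $\beta=-\epsilon_1$, and let $J=1$ otherwise. Let $q^*=dq$ if $d$ is odd and $r\ge1$, and let $q^*=q$ otherwise. Define
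\[
M(H,\theta)=q^*\prod_{i=I}^r\binom{\mu_i+i}{i}\prod_{i=J}^r\Bigl(1+\frac{\sqrt k}{\mu_i}\Bigr)^{\mu_i},
\qquad
M_*(H)=\min_\theta\max_{\zeta\sim\theta}M(H,\zeta),
\]
where $\zeta\sim\theta$ means that the linear characters $\zeta$ and $\theta$ agree on $H\cap Y$.

\begin{theorem}\label{thm:induced}
There is an absolute constant $C$ such that, for all $n$ and all $H\le S_n$,
\[
(2M_*(H))^{1/C}\le 2m_*(H)\le (2M_*(H))^{C}.
\]
\end{theorem}

Some examples are given in the table at the end of the paper.

\subsection{Representation Theory}

All implied constants are absolute, and ``large'' means larger than a suitable absolute constant. We identify characters of symmetric groups with symmetric functions. The standard facts below can be found in Chapter~I of~\cite{Macdonald}.

For a character $f$ of $S_n$, let $\|f\|$ be its largest coefficient in the Schur basis and let $\dim f=\langle f,h_1^n\rangle$. The involution $\omega$, which sends $s_\la$ to $s_{\la'}$, preserves both. The number $p(n)$ of partitions of $n$ is at most $2^n$, and $\log p(n)=O(\sqrt n)$. We have
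\begin{equation}\label{eq:count}
\|f\|\ge\frac{\dim f}{\sqrt{p(n)\,n!}},\qquad
\|f\|\ge \frac{f(1^z)}{\binom{n+z^2}{z^2}},\qquad
\|f\|\ge\frac{f(1,1)}{(n+1)^2}.
\end{equation}
The first bound follows from the Cauchy--Schwarz inequality; such comparisons of dimensions are also used in~\cite{Wildon,Turek}. The other two hold because a semistandard tableau with entries at most $z$ is determined by the number of times each entry occurs in each row.

The linear characters of $B_v$ with $(\beta,\tau)=(+,+)$, $(-,+)$, $(+,-)$, $(-,-)$ induce, respectively,
\begin{equation}\label{eq:four}
h_v[h_2],\qquad h_v[e_2]=\omega(h_v[h_2]),\qquad e_v[h_2],\qquad e_v[e_2]=\omega(e_v[h_2]).
\end{equation}
Here $h_v[h_2]=\sum s_{2\gamma}$, summed over all partitions $\gamma$ of $v$. Also $e_v[h_2]=\sum s_{\hat\gamma}$, summed over the partitions $\gamma$ of $v$ into distinct parts, where $\hat\gamma=(\gamma_1,\gamma_2,\ldots\mid\gamma_1-1,\gamma_2-1,\ldots)$ in Frobenius notation. In either sum, one diagram cannot be turned into another by moving a single box. So $\|fh_1\|=1$ for each $f$ in~\eqref{eq:four}. Pieri's rule also gives $\|h_v[h_2]\,e_a\|=1$, as observed by Inglis, Richardson and Saxl~\cite{IRS}.

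A \textsl{plethystic product} is a character $F=\prod_j s_{\nu^j}[s_{\alpha^j}]$, with all the partitions non-empty. Its \textsl{inner partitions} are the $\alpha^j$, each listed $|\nu^j|$ times. It is induced from the group $\prod_j S_{|\alpha^j|}\wr S_{|\nu^j|}$, which has one block of points for each inner partition. Suppose that $F$ has degree $n$ and has $b$ inner partitions $\alpha$. Then
\begin{equation}\label{eq:dimF}
\dim F\ge\frac{n!}{b!}\prod_\alpha\frac{\dim s_\alpha}{|\alpha|!}.
\end{equation}
Suppose further that every inner partition is $[\ell]$. Since $s_\nu(1^D)\ge\binom D{|\nu|}$,
\begin{equation}\label{eq:colours}
F(1^z)\ge (D/b)^b\quad\text{whenever}\quad D=\binom{\ell+z-1}{z-1}\ge b.
\end{equation}
The case $z=2$ is a form of Saxl's count of orbits on subsets. For $b\ge3$ it gives
\begin{equation}\label{eq:two}
\|F\|\ge \ell^{\,b-2}/b^{\,b+2},
\end{equation}
and this holds trivially when $\ell+1<b$.

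\subsection{Deleting Rows and Columns}

The next lemma extends to products the monotonicity properties of plethysm found by Brion~\cite{Brion} and by de~Boeck, Paget and Wildon~\cite{BPW}. Bessenrodt, Bowman and Paget~\cite{BBP} used those properties to classify the multiplicity-free plethysms.

\begin{lemma}\label{lem:delete}
Let $f$ and $g$ be non-zero characters of symmetric groups.
\begin{enumerate}[(a)]
\item $\|fg\|\ge\|f\|\,\|g\|$.
\item Deleting a column from $\alpha$ or from $\nu$ does not increase $\|g\,s_\nu[s_\alpha]\|$.
\item Deleting a row from $\alpha$ does not increase $\|g\,s_\nu[s_\alpha]\|$, provided that $\nu$ is replaced by $\nu'$ when the row has odd length.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $s_{\la+\kappa}$ occurs in $s_\la s_\kappa$.

For (b), work with modules for $GL_z(\mathbb C)$, where $z$ exceeds all the degrees. The coefficient of $s_\la$ is the dimension of the space of vectors of weight $\la$ fixed by the upper unitriangular group $U$. The sum of the irreducible polynomial modules $V_\la$ is an integral domain under the Cartan product. So multiplication by a highest weight vector gives an injective $U$-map $V_\alpha\to V_{\alpha+[1^t]}$ that shifts all weights by the same amount. Schur functors and tensor products preserve such maps, which proves the claim for $\alpha$. For $\nu$, use the same map for the group $GL(V_\alpha)$, taking a basis of weight vectors of $V_\alpha$ in which $U$ is upper unitriangular.

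Part (c) follows by applying $\omega$, which sends $s_\nu[s_\alpha]$ to $s_\nu[s_{\alpha'}]$ if $|\alpha|$ is even and to $s_{\nu'}[s_{\alpha'}]$ if $|\alpha|$ is odd.
\end{proof}

Let $t\ge1$. To \textsl{cut $\alpha$ at $t$}, repeat the following step while the size is at least $2t$: delete the last row, or the last column if there is only one row. No step removes more than half the boxes. So the final size lies between $\min\{|\alpha|,t\}$ and $2\min\{|\alpha|,t\}$. To cut a plethystic product $F$, cut all its inner partitions. By Lemma~\ref{lem:delete}, this does not increase $\|gF\|$.

\section{Subgroups without 3-cycles}\label{sec:groups}

In this section we show that a group with no 3-cycle is close to $B_k$ whenever its order is. A \textsl{ladder} of a permutation group is a set of eight disjoint pairs of points such that the union of any three of them is the support of an element of the group.

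We use the theorem of Praeger and Saxl~\cite{PS} that a primitive group of degree $b$ not containing $A_b$ has order less than $4^b$. We also use Scott's lemma~\cite{Scott} that a subdirect product of non-abelian simple groups is a direct product of full diagonal subgroups. The first step of the next proof is borrowed from the use of spread families in~\cite{ALWZ}.

\begin{lemma}\label{lem:ladder}
If $c$ is large and $L\le S_c$ has no 3-cycle and no ladder, then $|L|\le c^{2c/5}$.
\end{lemma}

\begin{proof}
Choose a maximal set $S$ of points whose pointwise stabiliser $G$ has index at most $c^{2|S|/5}$ in $L$. Assume for a contradiction that the complement $T$ of $S$ is not empty. By maximality, the group induced by $G$ on any non-empty invariant set $O\subseteq T$ satisfies
\begin{equation}\label{eq:spread}
|G^O|>c^{2|O|/5}.
\end{equation}

Call a primitive group of degree $b$ a \textsl{giant} if it contains $A_b$ and $b\ge c^{1/20}$. Any other primitive group has order at most $c^{b/20}$. Let $O\subseteq T$ be an orbit of $G$, of size $o$. By~\eqref{eq:spread}, $o>2$. Take a system of minimal blocks of size $b\ge2$ in $O$, allowing $b=o$. If the primitive group induced on a block is not a giant, then $|G^O|\le c^{o/20+o/b}$, which forces $b=2$. In that case take minimal blocks for the action on these pairs. The primitive group induced on such a block is a giant, since otherwise $|G^O|\le2^{o/2}c^{o/40+o/4}$.

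We have divided $T$ invariantly into \textsl{units}, which are points or pairs. The units are grouped into blocks, and the stabiliser of each block acts as a giant on its units. Let $K$ be the kernel of the action of $G$ on all the blocks. By normality, $K$ acts on the units of each block trivially, or as the alternating or symmetric group. Let $K_0$ be the group of those permutations of the units that are induced by $K$ and are even on every block. Then
\[
|G|\le c^{|T|c^{-1/20}}\,4^{|T|}\,|K_0|.
\]
By Scott's lemma, $K_0$ is a direct product of groups $A_b$, each acting diagonally on its own set of blocks of $b$ units. These actions are equivalent, since $b\ge8$. If every factor $A_b$ involves at least $3b$ points, then $|K_0|\le c^{|T|/3}$, contrary to~\eqref{eq:spread}. So some factor acts on one block of points, on two blocks of points, or on one block of pairs.

The kernel of $K$ on the units is a 2-group. Hence each 3-cycle of this factor lifts to an element of order three, which fixes pointwise every unit that it stabilises. We obtain a 3-cycle in the first case and a ladder in the other two.
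\end{proof}

We also need the following consequence of~\cite[Theorem 5.2B]{DM}. If $k$ is large and $u<k/4$, then a subgroup of $S_k$ of index less than $\binom k{u+1}$ contains the alternating group on some $k-u$ points.

\begin{proposition}\label{prop:groups}
Suppose that $L\le S_d$ has no 3-cycle. Put $k=\lfloor d/2\rfloor$ and
\[
Q=1+\max\{0,\ \log(2^kk!/|L|)\}.
\]
Let $W$ be a copy of $B_w$ with $W'\le L$ and $w$ as large as possible. Then
\begin{enumerate}[(a)]
\item $|L|=O(2^kk!)$;
\item $\log m(L)=O(Q+\sqrt d)$;
\item if $Q\le d^{2/3}$, then $(k-w)\log(d+1)=O(Q)$;
\item if $w\ge8$ and $2w>k$, then the normaliser of $L$ permutes the pairs of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that distinct pairs which lie in ladders are disjoint. Suppose that $\{x,y\}$ and $\{x,z\}$ lie in ladders, with $y\ne z$. Choose two more pairs of the first ladder that avoid $z$. Then choose two more pairs of the second ladder that avoid $y$ and these four points. This gives two elements of $L$ whose supports meet only in $x$. As in Bochert's classical argument, their commutator is a 3-cycle, which is impossible.

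For (a)--(c) we may assume that $d$ is large. Suppose that $k-j$ pairs lie in ladders, so that $c\in\{2j,2j+1\}$ points remain. The group $L$ permutes these pairs, and Lemma~\ref{lem:ladder} applies to the pointwise stabiliser of their union. Since $k!/(k-j)!\ge(k/3)^j$,
\[
\log\frac{2^kk!}{|L|}\ge j\log\frac k3-\frac25c\log c-O(1)\ge\frac j{10}\log d-O(1).
\]
(For $j\ge5$ we have $2c/5\le0.88j$, and otherwise $c$ is bounded.) This proves (a), and shows that $j\log d=O(Q)$.

The pointwise stabiliser $L_1$ of the $c$ remaining points has index at most $c!\le d^{2j}$ in $L$. Hence it lies in a copy of $B_k$ with index $t$, where $\log t=O(Q)$. As $m(B_k)=1$ in $S_d$, the group $B_k$ has at most $p(d)$ double cosets, and $L_1$ has at most $t^2p(d)$. The number of double cosets is the sum of the squares of the multiplicities. So $m(L)\le m(L_1)\le t\sqrt{p(d)}$, which proves (b).

For (c), let $u$ be least such that $t<\binom k{u+1}$. Since $\log t=O(d^{2/3})$, we have $u=O(d^{2/3})$. Then $\binom ku\le t$ gives $u\log d=O(Q)$. The image of $L_1$ in $S_k$ contains the alternating group on some $k-u$ pairs. Regard the base group of $B_k$ as $\mathbb F_2^k$. Its intersection with $L_1$ has order at least $2^k/t>2^{u+1}$, so it contains a vector that is not constant on those $k-u$ coordinates. Adding the image of this vector under a suitable 3-cycle gives a vector of weight two. Hence $L_1$ contains every vector of even weight supported on these coordinates.

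The 3-cycles of $A_{k-u}$ lift to elements of order three, which fix the points of the other $u$ pairs. With the even vectors they generate a subgroup of index at most two in $S_2\wr A_{k-u}$, and such a subgroup contains $B'_{k-u}$. So $w\ge k-u$, which proves (c).

For (d), the pairs of $W$ and of any conjugate of $W$ under the normaliser lie in ladders. There are at most $k$ such pairs, so the two sets of pairs overlap. The two derived groups generate the even vectors on the union of these sets, and induce the alternating group on it. As in the last paragraph, they generate a group containing the derived group of the wreath product on the union. By the maximality of $w$, the two sets are equal.
\end{proof}

\section{Wreath Products}

We next give two lower bounds for characters induced from wreath products.

\subsection{Products with Many Blocks}

\begin{lemma}\label{lem:many}
There is a constant $b_0$ with the following property. If a plethystic product $F$ has $b\ge b_0$ inner partitions, each of size at least $a\ge3$, then
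\[
b\log\binom{a+b}b=O(\log\|F\|).
\]
\end{lemma}

\begin{proof}
Fix a large constant $C_0$, and then a large integer $b_0\ge3C_0$. The function $\log\binom{a+b}b$ is increasing and subadditive in each variable. It is $O(a\log(b/a))$ if $b\ge2a$, and $O(b\log(a/b))$ if $a\ge2b$. Suppose that a plethystic product $g$ of degree $n$ has $u$ inner partitions, whose hook lengths are at most $t$. Then~\eqref{eq:count}, \eqref{eq:dimF} and the hook formula give
\begin{equation}\label{eq:hook}
\|g\|\ge(n/6)^{n/2}\,u^{-u}\,t^{-n}.
\end{equation}

First assume that $a\le C_0b$. By subadditivity we may decrease $a$ so that $3\le a\le b/C_0$. Cut $F$ at $a$. The result has degree $n\ge ab$ and hook lengths at most $2a$. Hence
\[
\|F\|^{2/n}\ge\frac{b^{1-2/a}}{24a}\ge\frac{(b/a)^{1/3}}{72}\ge(b/a)^{1/4}.
\]
So $\log\|F\|\ge\frac18ab\log(b/a)$, as required.

Now assume that $a>C_0b$. We must show that $b^2\log(a/b)=O(\log\|F\|)$. Put $\ell=\lfloor a^{1/3}b^{2/3}\rfloor$. An inner partition has first row of length at least $\ell$, or first column of length at least $\ell$, or neither. One of these three classes has $u\ge b/3$ members. We discard the factors of $F$ outside this class.

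For the third class, the hook lengths are at most $2\ell$. The degree $n$ is at least $au\ge ab/3\ge b^2$, and $u^u\le2^n$. So~\eqref{eq:hook} gives
\[
\|F\|^{2/n}\ge\frac{ab}{288\,\ell^2}\ge(a/b)^{1/4},
\]
which is enough.

The second class reduces to the first on applying $\omega$. For the first class, use Lemma~\ref{lem:delete} to replace every inner partition by $[\ell]$. Put $z=\lfloor u/2\rfloor$, so that $2z\le u\le3z$. In~\eqref{eq:colours} we have $D\ge(\ell/z)^{z-1}\ge u$, and also $\binom{u\ell+z^2}{z^2}\le(12\ell/z)^{z^2}$. Therefore
\[
\|F\|\ge(\ell/z)^{2z(z-1)}(3z)^{-3z}(12\ell/z)^{-z^2}\ge(\ell/z)^{z^2/2}.
\]
Since $z\ge b/9$ and $\ell/z\ge(a/b)^{1/3}$, the result follows.
\end{proof}

\subsection{Products with $S_2\wr S_v$}

\begin{lemma}\label{lem:corners}
Let $f$ be one of the characters~\eqref{eq:four}, where $v\ge9\ell^2$ for a positive integer $\ell$. Let $g$ be a character of $S_A$, and suppose that $0\le 2j\le A\le\ell$. Then
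\begin{align*}
\|fg\|&\ge\tbinom\ell j\,\langle g,h_2^jh_1^{A-2j}\rangle\quad\text{if } f\ne h_v[e_2],\\
\|fg\|&\ge\tbinom\ell j\,\langle g,e_2^jh_1^{A-2j}\rangle\quad\text{if } f\ne h_v[h_2].
\end{align*}
In particular, $\|fg\|\ge\dim g$.
\end{lemma}

\begin{proof}
By applying $\omega$, we may assume that $f$ is $h_v[h_2]$ or $e_v[h_2]$. Since $v\ge3\ell(2\ell+1)$, there is a partition $\gamma$ of $v+j$ with $2\ell$ parts such that $\gamma_i-\gamma_{i+1}\ge3$ for $1\le i\le2\ell$. Subtracting 1 from $j$ of its first $\ell$ parts gives $\binom\ell j$ partitions $\delta$ of $v$, each with distinct parts.

If $f=h_v[h_2]$, form $\la$ by adding a box to each of the rows $\ell+1,\dots,\ell+A-2j$ of $2\gamma$. Each $\la/2\delta$ consists of $j$ horizontal dominoes and $A-2j$ boxes, no two of which share a row or column. So $s_{\la/2\delta}=h_2^jh_1^{A-2j}$, and the coefficient of $s_\la$ in $fg$ is as large as claimed.

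If $f=e_v[h_2]$, form $\la$ from $\hat\gamma$ in the same way. Each $\la/\hat\delta$ consists of $A$ corners of $\la$, so $s_{\la/\hat\delta}=h_1^A$. Thus $\|fg\|\ge\binom\ell j\dim g$, which implies both bounds.
\end{proof}

We say that $g$ \textsl{admits} $j$ if both inner products in the lemma are positive. Then $\|fg\|\ge\binom\ell j$ for all four choices of $f$. Suppose that $g$ is induced from a subgroup $P$, and that $j$ disjoint transpositions generate a group $E$ with $E\cap P=1$. By Mackey's formula, the restriction of $g$ to $E$ contains the regular character. So in this situation $g$ admits $j$.

\section{Arbitrary Subgroups}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:induced}. We use the convention made before Theorem~\ref{thm:induced}. By Proposition~\ref{prop:groups}(d), the extra cell that it may create is invariant under $H$.

Let $L$ be the subgroup of $H$ that fixes every point outside $\Delta$. It has no 3-cycle, and we define $Q$ for $L\le S_d$ as in Proposition~\ref{prop:groups}. Let $N$ be the normaliser of $S_\mu$ in $S_{n-d}$, which is a product of wreath products. Put
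\[
c=d-2w,\qquad \phi_i=\log\binom{\mu_i+i}i,\qquad \psi(x)=x\log\Bigl(1+\frac{\sqrt k}x\Bigr),
\]
and $R=1+r\log(r+1)$. The function $\psi(x)$ is non-decreasing and $\psi(x)/x$ is non-increasing. Also $\psi(x)\le\sqrt k$, and $\psi(x)\ge\sqrt k/2$ when $x\ge\sqrt k/2$. The group induced by $H$ outside $\Delta$ lies in $N$. Since $S_\mu'\le H$ and $[N:S_\mu']\le2^rr!$, we have
\begin{equation}\label{eq:R}
|H^\Delta|\le2^rr!\,|L|,\qquad Q=\log q+O(R),\qquad R=O\Bigl(1+\sum_{i\ge5}\phi_i\Bigr).
\end{equation}

\subsection{The Upper Bound}

Given a linear character $\theta$ of $Y$, put $g_i=h_{\mu_i}$ if $\epsilon_i=+$ and $g_i=e_{\mu_i}$ if $\epsilon_i=-$.

\begin{lemma}\label{lem:pieri}
Let $f$ be a non-zero character of a symmetric group of degree at most $d$, and let $F_i=fg_1\cdots g_i$. Then $\log(\|F_i\|/\|F_{i-1}\|)$ is $O(1+\psi(\mu_i))$ if $i<I$, and is $O(1+\psi(\mu_i)+\phi_i)$ for all $i$.
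\end{lemma}

\begin{proof}
We may assume that $\epsilon_i=+$. Suppose that $x$ of the earlier signs are $+$ and $y$ are $-$. Write $\bar\kappa$ for a partition $\kappa$ with its first $x$ rows and first $y$ columns removed. By Pieri's rule, $|\bar\kappa|\le d$ whenever $s_\kappa$ occurs in $F_{i-1}$. Fix $\la$. It is enough to count the $\kappa$ with $|\bar\kappa|\le d$ for which $\la/\kappa$ is a horizontal strip of size $\mu_i$.

There are $\exp(O(1+\sqrt k))$ possibilities for $\bar\kappa$. Further, $\bar\la/\bar\kappa$ is a horizontal strip, so $\bar\la$ has at most $t=1+\lfloor\sqrt{2d}\rfloor$ distinct parts. Hence there are also at most $\binom{\mu_i+t}{\mu_i}$ possibilities. Using the first bound if $\mu_i\ge\sqrt k$ and the second otherwise, we get $\exp(O(1+\psi(\mu_i)))$.

It remains to choose the lengths of the first $x$ rows and first $y$ columns of $\kappa$. This can be done in at most $\binom{\mu_i+i}i^2$ ways. If $i<I$, then $x\le1$ and $y\le2$. There are then at most four choices for the column lengths, and the length of the first row is determined by $|\kappa|$.
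\end{proof}

\begin{proposition}\label{prop:upper}
For each linear character $\theta$ of $Y$ there is an irreducible character $\rho$ of $H$, trivial if $\theta$ is trivial, such that
\[
\log m(H,\rho)=O\bigl(1+\max_{\zeta\sim\theta}\log M(H,\zeta)\bigr).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:R}, terms of size $O(Q+R)$ may be ignored. Since $Y'\le H$, the character $\ind_{H\cap Y}^Y(\theta)$ is the sum of the $\zeta\sim\theta$, and there are at most $2^{r+2}$ of these.

First suppose that $Q>d^{2/3}$. Take $\rho$ to be a constituent of the character induced to $H$ from the character $\theta\times1$ of $(H\cap S_\mu)\times L$. By Mackey's formula, every constituent of $\ind_{H\cap S_\mu}^{S_\mu}(\theta)$ is the restriction of some $\zeta\sim\theta$. So $\ind_H^{S_n}(\rho)$ is contained in a sum of at most $2^r$ products $fg_1\cdots g_r$. Here $f=\ind_L^{S_d}(1)$, and the $g_i$ belong to some $\zeta\sim\theta$. By Proposition~\ref{prop:groups}(b), $\log\|f\|=O(Q)$. Also $\psi(\mu_1)\le\sqrt k\le Q$. The result now follows from Lemma~\ref{lem:pieri}.

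Next suppose that $Q\le d^{2/3}$. Take $\rho$ to be a constituent of $\ind_{H\cap Y}^H(\theta)$. For each $\zeta\sim\theta$ we must bound $\|fg_1\cdots g_rh_1^c\|$, where $f$ is the corresponding character in~\eqref{eq:four}. We have $\|f\|=1$, and $\|fg_1\|=1$ if $J=2$. So Lemma~\ref{lem:pieri} gives the required bound for $fg_1\cdots g_r$.

As we multiply by $h_1^c$, every diagram that occurs has at most $d$ boxes outside a fixed set of $r$ rows and columns. It therefore has at most $r+d$ corners. So the logarithm increases by at most
\[
c\log(r+d)=O(R+c\log(d+1)).
\]
If $c\ne1$ then $c\le3(k-w)$, and this is $O(R+Q)$ by Proposition~\ref{prop:groups}(c). If $c=1$ and $r\ge1$, it is covered by the factor $d$ in $q^*$. If $c=1$ and $r=0$, we use $\|fh_1\|=1$ instead.

In both cases we can take $\rho=1$ when $\theta=1$.
\end{proof}

\subsection{The Lower Bound}

An irreducible character $\chi$ of $Y$ is labelled by partitions $\alpha^i\vdash\mu_i$ and a pair $(\nu,\kappa)$ of total size $w$. Its component on $W$ induces $s_\nu[h_2]s_\kappa[e_2]$. We say that $\chi$ has \textsl{type} $\theta$ if
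\begin{enumerate}[(a)]
\item $\alpha^i_1\ge(\alpha^i)'_1$ when $\epsilon_i=+$, and $\alpha^i_1\le(\alpha^i)'_1$ when $\epsilon_i=-$;
\item the maximum of $\nu_1,\kappa_1,\nu_1',\kappa_1'$ is attained by the first, second, third or fourth of these, according as $(\beta,\tau)$ is $(+,+)$, $(-,+)$, $(+,-)$ or $(-,-)$.
\end{enumerate}
Every $\chi$ has at least one type, and the trivial character has trivial type. If $\chi$ has type $\theta$ and $\zeta$ is linear, then $\chi\zeta$ has type $\theta\zeta$.

\begin{proposition}\label{prop:lower}
Let $\rho$ be an irreducible character of $H$, and put $\Lambda=\log(2m(H,\rho))$. If $\ind_{H\cap Y}^Y(\rho)$ has a constituent $\chi$ of type $\theta$, then $\log M(H,\theta)=O(\Lambda)$.
\end{proposition}

\begin{proof}
Write $m=m(H,\rho)$. If $H\le G\le S_n$, then every constituent $\xi$ of $\ind_H^G(\rho)$ satisfies $m(G,\xi)\le m$. If also $X\le G$, then by Mackey's formula we can choose $\xi$ to lie over any given constituent of $\ind_{H\cap X}^X(\rho)$. An irreducible character of $N$ that lies over $(\alpha^1,\dots,\alpha^r)$ induces a plethystic product with these inner partitions.

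\medskip\noindent\textsl{Step 1: we show that $\sum_{i\ge I}\phi_i=O(\Lambda)$.}
Taking $G=S_d\times N$ and $\xi$ over $\chi$, we get a plethystic product $F$ with inner partitions $\alpha^i$ and $\|F\|\le m$.

Put $u_0=0$. While $2u_{t-1}+b_0\le r$, let $u_t$ be the last index at which $\mu$ takes the same value as at $2u_{t-1}+b_0$. No factor of $F$ has inner partitions of two sizes. So $F$ splits into products indexed by the intervals $(u_{t-1},u_t]$, and a remainder. The interval has length $b_t\ge\max\{b_0,u_t/2\}$. By Lemmas~\ref{lem:delete}(a) and~\ref{lem:many},
\[
\sum_{t\ge1} b_t\log\binom{\mu_{u_t}+b_t}{b_t}=O(\Lambda).
\]
Each $i$ with $b_0\le i\le r$ satisfies $2u_{t-1}+b_0\le i<2u_t+b_0$ for some $t\ge1$. Then $\mu_i\le\mu_{u_t}$ and $i\le6b_t$. By subadditivity, $\sum_{i\ge b_0}\phi_i=O(\Lambda)$.

For the remaining indices it is enough to show that $\log\mu_I=O(\Lambda)$ when $I\le r$. After applying $\omega$ if necessary, three of the inner partitions have size at least $\mu_I$ and first row at least as long as first column. Keep only the factors of $F$ containing these three, and let $b\ge3$ be the number of inner partitions left. If $b\ge b_0$, use Lemma~\ref{lem:many}. Otherwise reduce each inner partition to a row of length $\lceil\sqrt{\mu_I}\,\rceil$ and use~\eqref{eq:two}. This completes Step~1. By~\eqref{eq:R}, it also gives $R=O(\Lambda)$.

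\medskip\noindent\textsl{Step 2: we show that $Q+\sum_{i\ge1}\psi(\mu_i)=O(\Lambda+\sqrt d)$.}
As $r=O(\Lambda)$, we may assume that $d$ is large. Taking $G=H^\Delta\times N$, we get $\|fF\|\le m$, where $f$ is induced from $H^\Delta$ and $F$ is a plethystic product. By~\eqref{eq:R}, Proposition~\ref{prop:groups}(a) and the inequality $(2^kk!)^2\le(d+1)!$,
\[
\log\dim f\ge\tfrac12\log d!+Q-O(\Lambda+\log d).
\]
Cut $F$ at $\sqrt k/2$. Let $a_i\le\sqrt k$ be the new sizes and let $A$ be their sum. Then
\[
\dim(fF)\ge\frac{(d+A)!\,\dim f}{d!\,r!\,\prod_i a_i!}.
\]
Since $(d+A)!\ge d!\,d^A$, the first bound in~\eqref{eq:count} gives
\[
Q+\sum_ia_i\log(\sqrt d/a_i)=O(\Lambda+\sqrt d+\sqrt A).
\]
The sum on the left is at least $A\log\sqrt2$, so the term $\sqrt A$ may be dropped. Finally $a_i\log(\sqrt d/a_i)\ge\psi(a_i)/2\ge\psi(\mu_i)/4$, which completes Step~2.

\medskip\noindent\textsl{Step 3: reduction to the characters~\eqref{eq:four}.}
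Let $\eta>0$ be a small absolute constant. If $\Lambda\ge\eta\sqrt d$, then Steps 1 and 2 prove the proposition. So assume that $\Lambda<\eta\sqrt d$. This forces $d$ to be large, and the implied constants below do not depend on $\eta$. Put $\ell=\lfloor\sqrt k/6\rfloor$. By Step~2, $Q=O(\sqrt d)$. Proposition~\ref{prop:groups}(c) and (d) now show that $c\le\ell/2$ and
\[
H\le G=W\times S_c\times N.
\]
Any constituent $\xi$ of $\ind_H^G(\rho)$ induces a character $s_\nu[h_2]s_\kappa[e_2]\,s_\delta F$, where $\delta\vdash c$ and $F$ is a plethystic product.

Let $D$ be the degree of the character of $W$ labelled by $(\nu,\kappa)$. By~\eqref{eq:count}, $m\ge D/\sqrt{(2w+1)p(2w)}$, so $\log D=O(\sqrt d)$. Now $D$ is the number of standard fillings of the pair of diagrams. Let $T$ be the largest value of $i+j-1$ over their boxes $(i,j)$. Filling the boxes in order of $i+j$, with ties broken arbitrarily, shows that $D\ge2^{w-T}$. Hence $T\ge3w/4$. A box with $i,j\ge2$ has $i+j-1\le ij/2+1\le w/2+1$. So the maximum of $\nu_1,\kappa_1,\nu_1',\kappa_1'$ is at least $3w/4$.

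By deleting columns, we can reduce the partition attaining this maximum to a single row or column of length $v\ge w/2\ge9\ell^2$. By Lemma~\ref{lem:delete},
\[
\|f s_\delta F\|\le m
\]
for one of the characters $f$ in~\eqref{eq:four}. If $\xi$ lies over $\chi$, then $f$ is the one with the signs $(\beta,\tau)$ of $\theta$. We also note that $\psi(x)=O(x\log(\ell/x))$ for $x\le\ell/2$.

\medskip\noindent\textsl{Step 4: we show that $\sum_{i\ge J}\psi(\mu_i)=O(\Lambda)$.}
Suppose that $r\ge2$. Let $t\le\mu_2$ be the largest integer for which the numbers $x_i=\min\{\mu_i,t\}$ have sum $x\le\ell/2$. Since $r=O(\Lambda)$ and $\eta$ is small, $t\ge3$. Cutting $F$ at $t$ gives a plethystic product $g$ of degree at most $\ell$, induced from a product $P$ of wreath products.

Mark $x_i-1$ points in the $i$th block of $P$. Take a maximal set of $j$ disjoint transpositions, each joining marked points in different blocks. The unused marked points lie in one block. As $x_1=x_2$ is the largest $x_i$, at least half the marked points are used, and so $x/6\le j\le x/2$. A product of these transpositions fixes a point in every block, so it lies in $P$ only if it is trivial. Thus $g$ admits $j$. Lemma~\ref{lem:corners} and~\eqref{eq:dimF} give
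\[
m\ge\binom\ell j\ge(\ell/x)^{x/6},\qquad m\ge\dim g\ge\frac{x!}{r!\prod_ix_i!}.
\]
By the first inequality, $x\log(\ell/x)$ and $x$ are $O(\Lambda)$. By the second, $\sum x_i\log(x/x_i)=O(\Lambda)$. Adding, we get $\sum x_i\log(\ell/x_i)=O(\Lambda)$. Moreover $x+r\le\ell/2$ for small $\eta$, so the maximality of $t$ forces $t=\mu_2$. Hence $x_i=\mu_i$ for $i\ge2$, and $\sum_{i\ge2}\psi(\mu_i)=O(\Lambda)$.

It remains to bound $\psi(\mu_1)$ when $r\ge1$, $J=1$ and no other cell has size $\mu_1$. Take $\xi$ over $\chi$, so that $s_{\alpha^1}$ is a factor of $F$. Applying $\omega$ if necessary, assume that $\epsilon_1=+$. Then $f\ne h_v[e_2]$, since $J=1$. Cut $\alpha^1$ at $\ell/2$, to get $\alpha\vdash A$ with $2\le A\le\ell$. We still have $\alpha_1\ge\alpha_1'$, so $\alpha$ has at most $\lceil A/2\rceil$ rows. It therefore dominates $[2^j,1^{A-2j}]$, where $j=\lfloor A/2\rfloor$. By Young's rule and Lemma~\ref{lem:corners}, $m\ge(\ell/j)^j$. Since $j\ge\frac13\min\{\mu_1,\ell/2\}$, we get $\psi(\mu_1)=O(\psi(j))=O(\Lambda)$.

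\medskip\noindent\textsl{Step 5: we show that $\log q^*=O(\Lambda)$.}
Since $W'\le L$, we have $Q=O(1+\lfloor c/2\rfloor\log d)$. By~\eqref{eq:R}, there is nothing to prove if $c=0$, or if $c=1$ and $r=0$. Our convention excludes the case $c=2$ and $r=0$. In the remaining cases it is enough to show that $c\log\ell=O(\Lambda)$.

Suppose that $c\in\{1,2\}$ and $r\ge1$. After cutting $F$ at 2, the character $s_\delta F$ has degree at most $4r+2\le\ell$. It admits 1, as we see from a transposition joining one of the $c$ points to a block. So $m\ge\ell$.

Suppose that $c\ge3$. The group $L_0=H\cap S_c$ has no 3-cycle. Choose a constituent $s_\delta$ of $\ind_{L_0}^{S_c}(\rho)$ of the largest dimension $D_0$, and take $\xi$ over it. In a character induced from an irreducible character, no constituent has multiplicity greater than its dimension. So $[S_c:L_0]\le p(c)D_0^2$. Also $D_0\ge2$, because the kernel of the induced character lies in $L_0$ and so does not contain $A_c$. With Proposition~\ref{prop:groups}(a), these two facts give $c\log c=O(\log D_0)$.

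A standard tableau is determined by its entries outside the first row, and also by those outside the first column. So $D_0\le c^{c-\delta_1}$ and $D_0\le c^{c-\delta_1'}$. Hence $c=O(j)$, where
\[
j=\min\{c-\delta_1,\ c-\delta_1',\ \lfloor c/2\rfloor\}.
\]
Both $\delta$ and $\delta'$ dominate $[2^j,1^{c-2j}]$, so $s_\delta$ admits $j$. Lemma~\ref{lem:corners} gives $m\ge(\ell/c)^j$ and $m\ge D_0$. Thus $c\log(\ell/c)$ and $c\log c$ are both $O(\Lambda)$, and so is their sum.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:induced}]
The character $\ind_{H\cap Y}^Y(\rho)$ is unchanged on multiplication by a linear character that is trivial on $H\cap Y$. So if it has a constituent of type $\theta$, then it has one of type $\zeta$ for every $\zeta\sim\theta$. Theorem~\ref{thm:induced} now follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}.

The trivial character of $Y$ maximises $M(H,\theta)$. Taking $\rho$ and $\theta$ trivial in the same two propositions proves Theorem~\ref{thm:main} with $M(H,1)$ in place of $M(H)$. The extra factor $d$ in $q^*$ is harmless, because $d\le2M(H)^2$ when $r\ge1$. So is the convention: in the case where it applies, $M(H)$ is within a constant factor of $n$ whether or not the two points are counted as a cell.
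\end{proof}

\section{Subgroups with Small Multiplicities}

From now on all cells have size at least three. Put $m=m(H)$.

\begin{lemma}\label{lem:cells}
We have $\mu_3<6m$, $\mu_4=O(m^{1/2})$ and $\mu_5=O(m^{1/3})$, whenever these cells exist. Also $r=O(\log 2m)$ and $m(S_a\wr S_3)=\lfloor a/6\rfloor+1$.
\end{lemma}

\begin{proof}
The bound on $r$ follows from Theorem~\ref{thm:main}. We have $H\le S_d\times N$, and the permutation character of $N$ is a product of plethysms $h_b[h_a]$. Keep the factors with $a\ge\mu_i$ and reduce each $a$ to $\mu_i$. The resulting product contains $h_b[h_{\mu_i}]$ for some $b\ge i$. So $m\ge\|h_i[h_{\mu_i}]\|$ by Lemma~\ref{lem:delete}(b). Now~\eqref{eq:two} gives the bounds on $\mu_4$ and $\mu_5$.

For $t\le a$, the orbits of $S_a\wr S_3$ on $t$-sets correspond to the partitions of $t$ with at most three parts. Taking differences, the coefficient of $s_{[3a-t,t]}$ in $h_3[h_a]$ is the number of partitions of $t$ into twos and threes. For $t=6\lfloor a/6\rfloor$ this is $\lfloor a/6\rfloor+1$, so $\mu_3<6m$. By Thrall's formula~\cite{Thrall}, for $\la$ with at most three parts the coefficient of $s_\la$ is the floor or ceiling of
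\[
\tfrac16\bigl(1+\min\{\la_1-\la_2,\ \la_2-\la_3\}\bigr),
\]
and for other $\la$ it is zero. The minimum is at most $a$, so no coefficient exceeds $\lfloor a/6\rfloor+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Fix a large constant $C_1$. If $d\le C_1\sqrt m$, then Lemma~\ref{lem:cells} shows that at most $6m+O(\sqrt m)$ points lie outside the first two cells. This is (a).

Otherwise $d$ is large, and $\log M(H)=O(\log d)$ by Theorem~\ref{thm:main}. For each fixed $x$ we have $\psi(x)\ge\frac x3\log d$ when $d$ is large. It follows that $r$ and $\mu_1$ are bounded, and then $Q=O(\log d)$. By Proposition~\ref{prop:groups}(c) and (d), the number $u=n-2w$ is bounded and $W'\le H\le W\times S_u$. If $u\le1$ we have (b).

Let $\ell$ be the largest integer with $\ell(\ell+1)\le n$. Choose a partition $\gamma$ of $\lfloor n/2\rfloor$ with $\ell$ corners. Let $\la$ be $2\gamma$, with a box added to the first row if $n$ is odd. If $\delta$ is obtained by removing $\lfloor u/2\rfloor$ corners of $\gamma$, then $\la/2\delta$ is a horizontal strip. So
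\[
m\ge\|h_w[h_2]\,h_u\|\ge\binom\ell{\lfloor u/2\rfloor}.
\]
If $u\in\{2,3\}$, then $\ell\le m$, which gives (c). If $u\ge4$, then $m\ge\binom\ell2\ge n/6$, and (a) holds with $a=b=0$.

By Lemma~\ref{lem:cells}, the groups $S_{6m-1}\wr S_3$ show that the coefficient 6 cannot be lowered. Finally, take $H=B_w\times S_3$ with $n=(\ell+1)(\ell+2)-1$. A constituent $s_\la$ of $h_w[h_2]h_3$ with three odd parts has multiplicity one. If $\la$ has one odd part, its multiplicity is at most the number of corners of the partition $[\lfloor\la_1/2\rfloor,\lfloor\la_2/2\rfloor,\dots]$ of $(n-1)/2$. This number is at most $\ell$. So $m(H)=\ell$, and the bound in (c) is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
Suppose that $m\le n/18$. If $r=0$, then $d=n>C_1\sqrt m$. The last proof gives $W'\le H\le W\times S_u$, and $u=0$ by transitivity. If $r\ge1$, then all the cells have size $n/r$. Lemma~\ref{lem:cells} gives $n<18m$ when $r=3$, and $n=O(\sqrt m\log2m)$ when $r\ge4$. Both are impossible, so $r\le2$ and $H$ is in one of the first two families.

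The groups in these two families have $m=1$ by~\cite[Theorem 2]{Wildon}. The permutation character of $B_{n/2}'$ is the sum of the four multiplicity-free characters~\eqref{eq:four}. Their constituents satisfy, respectively,
\[
\la_1\text{ even},\qquad \la_1'\text{ even},\qquad \la_1=\la_1'+1,\qquad \la_1'=\la_1+1.
\]
No three of these conditions are compatible, so $m\le2$ for the third family. The last assertion is part of Lemma~\ref{lem:cells}.
\end{proof}

\section{Conclusion and Further Work}

Theorem~\ref{thm:main} gives $\log 2m(H)$ up to a constant factor, and it is natural to ask for an asymptotic formula in the same data. The next result shows that any such formula would have to separate groups with the same cells and nearly the same order.

\begin{proposition}
As $k\to\infty$, there are groups $H_1,H_2\le S_{2k}$ without 3-cycles, whose orders differ by a factor of at most $2k$, such that
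\[
\log m(H_1)\le\bigl(\tfrac12+o(1)\bigr)k^{1/4}\log k,\qquad
\log m(H_2)\ge\bigl(\tfrac9{16}-o(1)\bigr)k^{1/4}\log k.
\]
\end{proposition}

\begin{proof}
Let $j=\lfloor k^{1/4}\rfloor$ and $H_1=B_{k-j}\times B_j$. Let $H_2=B_{k-i}$, where $i$ is least such that $|H_2|\le|H_1|$. Then $i\sim3j/4$. Lemma~\ref{lem:corners}, with $g=h_1^{2i}$ and $\ell=\lfloor\sqrt k/6\rfloor$, gives $m(H_2)\ge\binom\ell i(2i)!/2^i$. This is the second bound.

Fix $\la\vdash2k$. A partition $\gamma\vdash k-j$ with $2\gamma\subseteq\la$ is obtained by removing at most $j$ boxes from a fixed partition with at most $\sqrt{2k}$ distinct parts. The boxes removed from each set of equal rows form a rotated partition. So there are at most $2^j\binom{\lfloor\sqrt{2k}\rfloor+j}j$ choices for $\gamma$. A Littlewood--Richardson coefficient $\langle s_\kappa s_\nu,s_\la\rangle$ is at most $\dim s_\nu$. Hence each $\gamma$ contributes at most $\dim h_j[h_2]\le(2j)^j$ to the coefficient of $s_\la$, and the first bound follows.
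\end{proof}

We have not computed the constants in our theorems. For multiplicity exactly one, the lists in~\cite{GM,Wildon,Turek} are therefore more precise, and we do not address the question left open in~\cite{Turek} of which characters attain $m_*(H)=1$. It would be useful to have good constants, and exact lists for other small multiplicities. Theorem~\ref{thm:structure} identifies the families that have to be examined.

\section{Table of Examples}

The entries follow from Theorems~\ref{thm:main} and~\ref{thm:induced}, and are correct up to absolute constant factors. Here $a\ge3$ and $k\ge1$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcc}
Group & $\log 2m(H)$ & $\log 2m_*(H)$\\ \hline
$S_a\wr S_3$, \ $S_a\wr S_4$ & $\log a$ & $1$\\
$A_a\times A_a\times A_a$ & $\log a$ & $\log a$\\
$S_a\wr S_b$ \ $(b\ge5)$ & $b\log\binom{a+b}b$ & $b\log\binom{a+b}b$\\
$B_k\times S_a$ & $a\log(1+\sqrt k/a)$ & $1$\\
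$B_k\times A_a$ & $a\log(1+\sqrt k/a)$ & $a\log(1+\sqrt k/a)$\\
$B_{k-j}\times B_j$ \ $(2\le j\le k/2)$ & $\log\binom kj$ & $\log\binom kj$
\end{tabular}
\end{center}

\end{document}
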